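# A short proof that a complemented subspace of a Banach lattice need not be isomorphic to a Banach lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof in ZFC of the theorem of de Hevia, Martínez-Cervantes, Salguero-Alarcón and Tradacete that a 1-complemented subspace of a $C(K)$-space need not be isomorphic to a Banach lattice. We diagonalise directly against the possible modulus maps. The only analytic tool is an elementary form of Khintchine's inequality. One construction settles the real and complex cases together.

## 1. Introduction

### Previous results

The complemented subspace problem for Banach lattices asks whether every complemented subspace of a Banach lattice is isomorphic to a Banach lattice [CKT].

Plebanek and Salguero-Alarcón [PS] constructed a 1-complemented subspace $\mathsf{PS}_2$ of a space $C(K)$ that is not isomorphic to any space of continuous functions on a compact space. Their $K$ is separable and scattered, with empty third derived set. De Hevia, Martínez-Cervantes, Salguero-Alarcón and Tradacete then solved the lattice problem by proving that $\mathsf{PS}_2$ is not isomorphic to a Banach lattice [HMST, Theorem 4.4]. They obtained a complex counterexample by modifying the construction [HMST, Theorem 5.3].

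That proof, also outlined in the survey [HT], is the only one I know of. It has three parts.

1. The transfinite construction of [PS] lists sequences of measures. It keeps certain pairs of sets of measures from being separated by certain Boolean algebras. Preserving this property through the recursion requires a measure-theoretic version of a lemma of Haydon.
2. A hypothetical lattice structure is reduced to that of a sublattice of $\ell_\infty$. This uses the duality of $\mathcal L_p$-spaces, a theorem of Abramovich and Wojtaszczyk (proved with Grothendieck's inequality), and Kakutani's representation theory.
3. A further analysis of the construction excludes sublattices of $\ell_\infty$.

### The theorem

A family of infinite sets is *almost disjoint* if any two of its members have finite intersection. Fix any almost disjoint family $(A_\xi)_{\xi<\mathfrak c}$ of subsets of $\mathbb N=\{1,2,\dots\}$, where $\mathfrak c=2^{\aleph_0}$. For example, identify $\mathbb N$ with the binary tree and take its branches. Let $e_n$ denote the unit vectors of $c_0$.

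**Theorem.** *There are sequences $f_\xi\in\{-1,0,1\}^{\mathbb N}$ $(\xi<\mathfrak c)$, with $f_\xi$ supported in $A_\xi$, such that for both $\mathbb K=\mathbb R$ and $\mathbb K=\mathbb C$ the space*
$$X_{\mathbb K}=\overline{\operatorname{span}}_{\mathbb K}\bigl(\{e_n:n\in\mathbb N\}\cup\{f_\xi:\xi<\mathfrak c\}\bigr)\subseteq\ell_\infty$$
*has the following properties.*

*(i) It is isometric to a 1-complemented subspace of $C(K,\mathbb K)$, where $K$ is a separable scattered compact space with empty third derived set.*

*(ii) Regarded as a real Banach space, it is not isomorphic to any real Banach lattice.*

A complex Banach lattice $E\oplus iE$ is real-isomorphic to the real Banach lattice $E\oplus E$. So (ii) also shows that $X_{\mathbb C}$ is not isomorphic to a complex Banach lattice.

### What is new

The main contribution is the proof, which replaces all three parts above and uses no result of [PS] or [HMST]. It needs no measures, Boolean algebras, local theory or representation theorems. The recursion only chooses vectors outside subspaces of density less than $\mathfrak c$.

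The idea is as follows. A lattice modulus on our space would be determined, at all but countably many $f_\xi$, by its values on a fixed countable set. There are only $\mathfrak c$ possible tables of such values. We choose $f_\xi$ so that its modulus, as predicted by the $\xi$-th table, stays outside the space.

The conclusion in the complex case is formally stronger than that of [HMST], since it excludes even real-linear isomorphisms with real lattices. The real space has exactly the form of $\mathsf{PS}_2$ described in [HMST, §3.1], as Section 4 shows. Its defining family is chosen by a different recursion, and I do not claim that it is isomorphic to a space produced by the earlier one.

### Credit and prerequisites

Spaces generated by almost disjoint families go back to Johnson and Lindenstrauss [JL]. The signed version and the projection in Section 4 are from [PS]. The aim of denying a modulus to a $\{-1,0,1\}$-valued generator is from [PS] and [HMST]. Diagonalising against nonlinear maps determined by countably many data is a classical method, used with almost disjoint families by Marciszewski [M]. Lemma 2 is a weak form of the lattice Khintchine inequality (cf. [LT, §1.d]). Step 2 of Section 3 is a variant of Rosenthal's disjointification lemma, which is also used in [PS]. Both are proved below.

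From lattice theory we use only the following basic facts (see [LT, §1.a]). In a vector lattice,
$$\bigl||x|-|y|\bigr|\le|x-y|\le |x|+|y|,\qquad |x+y|+|x-y|=2(|x|\vee|y|).$$
The dual of a Banach lattice is a Banach lattice, and $|\psi(x)|\le|\psi|(|x|)$ for every bounded linear functional $\psi$.

## 2. The construction

The generators are real, so $X_{\mathbb C}=X_{\mathbb R}\oplus iX_{\mathbb R}$. If $X_{\mathbb R}$ were isomorphic to a Banach lattice $E$, then $X_{\mathbb C}$ would be real-isomorphic to $E\oplus E$. It therefore suffices to prove (ii) for $X=X_{\mathbb C}$. In Sections 2 and 3, sequence spaces and spans are complex, and $\|\cdot\|$ is the supremum norm.

We use one counting principle.

> $(*)$ A normed space with a dense subset of cardinality less than $\mathfrak c$ cannot contain $\mathfrak c$ vectors whose mutual distances are all at least some fixed $\varepsilon>0$.

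Let $T=\{-1,0,1\}^{\mathbb N}$, and let $T_0$ be the countable set of its finitely supported elements. Write $P_rf=f1_{\{1,\dots,r\}}$.

There are $\mathfrak c^{\aleph_0}=\mathfrak c$ maps $T_0\to\ell_\infty$ with bounded range. List them as $(M_\xi)_{\xi<\mathfrak c}$ so that each occurs uncountably many times. For each $\xi<\mathfrak c$ and $f\in T$, fix
$$F_\xi(f)\in\ell_\infty,\quad\text{a coordinatewise cluster point of the bounded sequence }\bigl(M_\xi(P_rf)\bigr)_{r\in\mathbb N}.$$

We now choose the $f_\xi$ recursively. Given $f_\alpha$ for $\alpha<\xi$, put
$$Z_\xi=\overline{\operatorname{span}}\Bigl(c_0\cup\{f_\alpha:\alpha<\xi\}\cup\{F_\alpha(f_\alpha)1_{A_\xi}:\alpha<\xi\}\Bigr).$$
This space has density at most $\max(\aleph_0,|\xi|)<\mathfrak c$. Consider two conditions on a sequence $f\in T$ supported in $A_\xi$:
$$\text{(a)}\quad f\notin Z_\xi,\qquad\qquad\text{(b)}\quad F_\xi(f)\notin Z_\xi+\mathbb Cf.$$

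**If some such $f$ satisfies both (a) and (b), let $f_\xi$ be one. Otherwise let $f_\xi$ be one that satisfies (a).**

The second choice is always possible by $(*)$, since there are $\mathfrak c$ candidates at mutual distances at least $1$. By (a), every $f_\xi$ has infinite support. This completes the construction.

**Lemma 1.** *If $f_\xi$ satisfies (b), then $F_\xi(f_\xi)\notin X$.*

*Proof.* The finite sums $x=u+\sum_\eta t_\eta f_\eta$ with $u\in c_0$ are dense in $X$. The supports of the $f_\eta$ are infinite and almost disjoint, so
$$\operatorname{dist}(x,c_0)=\limsup_n|x(n)|=\max_\eta|t_\eta|.\tag{1}$$
Hence $x\mapsto t_\eta$ is well defined and extends to a functional $\lambda_\eta$ on $X$ of norm at most $1$. Moreover,
$$x1_{A_\eta}-\lambda_\eta(x)f_\eta\in c_0\qquad(x\in X).\tag{2}$$
Indeed, this holds for the finite sums and passes to norm limits.

Suppose that $g=F_\xi(f_\xi)$ belongs to $X$. For $\eta>\xi$ we have $g1_{A_\eta}\in Z_\eta$ by definition, so $\lambda_\eta(g)f_\eta\in Z_\eta$ by (2). Condition (a) at stage $\eta$ gives $\lambda_\eta(g)=0$.

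Given $\varepsilon>0$, take a finite sum $x$ as above with $\|x-g\|<\varepsilon$. Then $|t_\eta|<\varepsilon$ for all $\eta>\xi$. By (1), the vector $\sum_{\eta>\xi}t_\eta f_\eta$ is within $\varepsilon$ of $c_0$. The remaining terms of $x$ lie in $Z_\xi+\mathbb Cf_\xi$, so $g$ is within $2\varepsilon$ of this subspace. The subspace is closed and $\varepsilon$ is arbitrary, so it contains $g$. This contradicts (b). ∎

## 3. The space is not a Banach lattice

Let $\mathbb E$ denote the average over all signs $(\varepsilon_1,\dots,\varepsilon_N)\in\{-1,1\}^N$.

**Lemma 2.** *For elements $u_1,\dots,u_N$ of a real vector lattice,*
$$\sum_{j=1}^N|u_j|\le\sqrt{3N}\;\mathbb E\Bigl|\sum_{j=1}^N\varepsilon_ju_j\Bigr|.$$

*Proof.* The expression $|x+y|+|x-y|=2(|x|\vee|y|)$ is unchanged when $y$ is replaced by $|y|$. Averaging over one sign at a time, we may therefore replace each $u_j$ by $|u_j|$. So assume that all $u_j\ge0$.

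Put $\sigma=\sum_j\varepsilon_j$. By symmetry, $\mathbb E(\varepsilon_j\operatorname{sgn}\sigma)=\mathbb E|\sigma|/N$ for each $j$. Thus
$$\mathbb E\Bigl|\sum_j\varepsilon_ju_j\Bigr|\ge\mathbb E\Bigl(\operatorname{sgn}\sigma\cdot\sum_j\varepsilon_ju_j\Bigr)=\frac{\mathbb E|\sigma|}{N}\sum_ju_j .$$
Hölder's inequality gives $N^3=(\mathbb E\sigma^2)^3\le(\mathbb E|\sigma|)^2\,\mathbb E\sigma^4\le3N^2(\mathbb E|\sigma|)^2$. Hence $\mathbb E|\sigma|\ge\sqrt{N/3}$, and the lemma follows. ∎

**Proof of (ii).** Suppose that $X$ is real-isomorphic to a Banach lattice, and transfer the order to $X$. Write $m(x)=x\vee(-x)$ for the resulting modulus. This order need not be related to the coordinatewise one.

For $k\in\mathbb N$, let $\varphi_k$ be the sum of the moduli, in the dual lattice, of the real functionals $x\mapsto\operatorname{Re}x(k)$ and $x\mapsto\operatorname{Im}x(k)$. The $\varphi_k$ are positive and uniformly bounded. So
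$$p_k(x)=\varphi_k(m(x))$$
is a seminorm on the real space $X$, and there is a constant $C$ such that
$$C^{-1}\|x\|\le\|m(x)\|\le C\|x\|,\qquad p_k(x)\le C\|x\|\qquad(x\in X,\ k\in\mathbb N).$$
The basic lattice facts in Section 1 give
$$|x(k)|\le p_k(x),\qquad|m(x)(k)-m(y)(k)|\le p_k(x-y).\tag{3}$$

If $u_1,\dots,u_N$ lie in the unit ball of $X$ and have disjoint supports in $\mathbb N$, then $\|\sum_j\varepsilon_ju_j\|\le1$ for all signs. Applying $\varphi_k$ to Lemma 2, we obtain for such vectors
$$\sum_{j=1}^Np_k(u_j)\le C\sqrt{3N}\qquad(k\in\mathbb N).\tag{4}$$

**Step 1: some stage predicts the modulus correctly.** We claim that, for all but countably many $\xi$,
$$m(P_rf_\xi)\longrightarrow m(f_\xi)\quad\text{coordinatewise as }r\to\infty.\tag{5}$$
Otherwise, by (3) and the pigeonhole principle, there are $k\in\mathbb N$ and $\varepsilon>0$ such that
$$\limsup_r p_k(f_\xi-P_rf_\xi)>\varepsilon$$
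for infinitely many $\xi$. Take any $N$ of these indices. For each, choose a tail $f_\xi-P_rf_\xi$ on which $p_k$ exceeds $\varepsilon$. By almost disjointness, we can take the tails so far out that their supports are disjoint. Then (4) gives $N\varepsilon\le C\sqrt{3N}$, which is false for large $N$. This proves the claim.

The map $m|_{T_0}$ has bounded range, so it occurs uncountably many times in our list. Fix $\xi$ such that $M_\xi=m|_{T_0}$ and (5) holds. Then $F_\xi(f_\xi)=m(f_\xi)\in X$. By Lemma 1, $f_\xi$ fails (b). The rule for choosing $f_\xi$ therefore shows that
$$\text{no }f\in T\text{ supported in }A_\xi\text{ satisfies both (a) and (b).}\tag{6}$$
We will contradict (6).

**Step 2: on a subsequence, $F_\xi$ resembles the ordinary absolute value.** For each $n$, choose $k_n\in\mathbb N$ such that the number $a_n=m(e_n)(k_n)$ satisfies $1/(2C)\le|a_n|\le C$. Write $q_n=p_{k_n}$. By a diagonal argument, there is an infinite set $A\subseteq A_\xi$ such that, as $n\to\infty$ in $A$:

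- $a_n$ converges to some $a\ne0$;
- $e_n(k_n)$ has a constant value $\theta\in\{0,1\}$;
- $q_n(e_j)$ converges to some $b_j$, for every $j\in\mathbb N$.

A nonnegative sequence tends to $0$ if, for every $N$, any $N$ of its terms have sum at most $C\sqrt{3N}$. By (4), this applies to $(q_n(e_j))_j$ for each $n$. Passing to the limit in $n$, it also applies to $(b_j)_j$. Thus
$$\lim_jq_n(e_j)=0\quad\text{for each }n,\qquad\lim_jb_j=0.$$

Put $\delta=\min(1,|a|)/8$. Choose $n_1<n_2<\cdots$ in $A$ so that $|a_{n_i}-a|<\delta$, $b_{n_i}<2^{-i}\delta$, and
$$q_{n_l}(e_{n_i})<2^{-i}\delta,\qquad q_{n_i}(e_{n_l})<2^{-l}\delta\qquad(l<i).$$
At step $i$, every sufficiently large element of $A$ qualifies. For the last inequality, this is because $q_n(e_{n_l})\to b_{n_l}<2^{-l}\delta$. The set $B=\{n_1,n_2,\dots\}$ then satisfies
$$\sum_{j\in B\setminus\{n\}}q_n(e_j)\le\delta\qquad(n\in B).\tag{7}$$

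We claim that, for every $f\in T$ supported in $B$ and every $n\in B$,
$$f(k_n)=\theta f(n),\qquad\bigl|F_\xi(f)(k_n)-a\,|f(n)|\bigr|\le2\delta.\tag{8}$$

By (3), $q_n(e_{k_n})\ge1>\delta$. So (7) shows that $k_n\notin B\setminus\{n\}$, which gives the first assertion.

For the second, let $r\ge n$. By (7), $q_n(P_rf-f(n)e_n)\le\delta$. Also $m(f(n)e_n)=|f(n)|\,m(e_n)$. Hence (3) gives
$$\bigl|m(P_rf)(k_n)-a_n|f(n)|\bigr|\le\delta.$$
Since $m(P_rf)=M_\xi(P_rf)$, the same bound holds for the cluster point $F_\xi(f)$. Together with $|a_n-a|<\delta$, this proves (8).

**Step 3: opposite signs cancel, but their moduli do not.** Define a bounded linear operator $U:\ell_\infty\to\ell_\infty$ by
$$(Ux)(i)=x(k_{n_{2i-1}})+x(k_{n_{2i}}).$$
For $S\subseteq\mathbb N$, define $h_S\in T$, supported in $B\subseteq A_\xi$, by the coordinatewise sum
$$h_S=\sum_{i\in S}\bigl(e_{n_{2i-1}}-e_{n_{2i}}\bigr).$$
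By (8),
$$Uh_S=0,\qquad\|UF_\xi(h_S)-2a1_S\|\le4\delta\le|a|/2.$$
In particular, the vectors $UF_\xi(h_S)$, for $S\subseteq\mathbb N$, have mutual distances at least $|a|$.

If $h_S$ fails (b), then $UF_\xi(h_S)\in U(Z_\xi)$, because $Uh_S=0$. The space $U(Z_\xi)$ has density less than $\mathfrak c$. By $(*)$, fewer than $\mathfrak c$ of the $h_S$ fail (b).

The $h_S$ themselves have mutual distances at least $1$. By $(*)$ again, fewer than $\mathfrak c$ of them fail (a).

There are $\mathfrak c$ sets $S$, so some $h_S$ satisfies both (a) and (b). This contradicts (6) and proves (ii). ∎

## 4. The space is 1-complemented

**Proof of (i).** Let the scalars be $\mathbb K$. Put $\Omega=\mathbb N\times\{-1,1\}$ and
$$B_\xi^\pm=\{(n,s)\in\Omega:sf_\xi(n)=\pm1\}\qquad(\xi<\mathfrak c).$$
These sets form an almost disjoint family $\mathcal B$.

Let $K$ be its Alexandrov–Urysohn compactum, defined as follows. The points of $\Omega$ are isolated. For each $D\in\mathcal B$, add a point $z_D$ whose basic neighbourhoods consist of $z_D$ and a cofinite subset of $D$. Then take the one-point compactification. The countable set $\Omega$ is dense in $K$. The successive derived sets are $K\setminus\Omega$, $\{\infty\}$ and $\varnothing$, so $K$ is scattered.

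Consider the constant $1$, the indicators of points of $\Omega$, and the indicators of the clopen sets $D\cup\{z_D\}$. They span a self-adjoint algebra that separates the points of $K$. By the Stone–Weierstrass theorem, restriction to $\Omega$ identifies $C(K,\mathbb K)$ isometrically with
$$Y=\overline{\operatorname{span}}\bigl(\{1_\Omega\}\cup c_0(\Omega)\cup\{1_D:D\in\mathcal B\}\bigr)\subseteq\ell_\infty(\Omega).$$

Define an isometry $J:\ell_\infty\to\ell_\infty(\Omega)$ and a contraction $Q:\ell_\infty(\Omega)\to\ell_\infty$ by
$$(Jx)(n,s)=s\,x(n),\qquad(Qy)(n)=\tfrac12\bigl(y(n,1)-y(n,-1)\bigr).$$
Both maps preserve finiteness of supports, and
$$QJ=I,\qquad Jf_\xi=1_{B_\xi^+}-1_{B_\xi^-},\qquad Q1_{B_\xi^\pm}=\pm\tfrac12f_\xi,\qquad Q1_\Omega=0.$$
Hence $J(X_{\mathbb K})\subseteq Y$ and $Q(Y)\subseteq X_{\mathbb K}$. So $JQ$ is a norm-one projection of $Y$ onto the isometric copy $J(X_{\mathbb K})$ of $X_{\mathbb K}$. This completes the proof of the Theorem. ∎

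**Remark.** The range of the projection is
$$J(X_{\mathbb K})=\{y\in Y:y(n,-1)=-y(n,1)\text{ for all }n\}.$$
The pair $B_\xi^+,B_\xi^-$ splits every two-point fibre over $\operatorname{supp}f_\xi$. This is exactly the framework of [PS, §3] and [HMST, §3.1]. The complementary projection $I-JQ$ averages over the fibres, so it also has norm one. Its range is a closed self-adjoint unital subalgebra of $C(K,\mathbb K)$, and hence a space of continuous functions on a quotient of $K$. Thus the argument also reproves the negative solution of the complemented subspace problem for $C(K)$-spaces in [PS], with both summands 1-complemented.
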